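# Structure of compactly supported orthonormal Gabor bases in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study orthonormal Gabor bases of $L^2(\mathbb R^d)$ with compactly supported window. Liu and Wang conjectured that, if the time-frequency shifts form a product set, the window has constant modulus on a set that tiles and is spectral. The Fuglede–Gabor conjecture asserts that a set tiles and is spectral whenever its indicator function generates an orthogonal Gabor basis. We disprove both conjectures in every dimension $d\ge2$. In the plane, one set of sixteen unit squares does so. For products of two lattices, we determine exactly when the Liu–Wang conjecture holds. Finally, we show that for $d\geq 2$ almost every lattice of covolume one in $\mathbb R^{2d}$ carries orthonormal bases whose windows have arbitrarily small support. For $d=1$, almost no lattice admits a compactly supported window, by a recent theorem of Liehr.

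## 1. Introduction

This paper concerns orthonormal bases that consist of time-frequency shifts of a single compactly supported function.

Write $e(t)=e^{2\pi it}$. Let $g\in L^2(\mathbb R^d)$ and let $\Lambda\subset\mathbb R^{2d}$ be a countable set of points $\lambda=(x_\lambda,\xi_\lambda)$. The *Gabor system* $\mathcal G(g,\Lambda)$ consists of the functions
$$\pi(\lambda)g(x)=\mathbf M_{\xi_\lambda}\mathbf T_{x_\lambda}g(x)=e(\xi_\lambda\cdot x)\,g(x-x_\lambda),\qquad\lambda\in\Lambda .$$
We denote by $\mathcal W(\Lambda)$ the set of *windows* $g$ for which this system is an orthonormal basis. The system is *separable* if $\Lambda=T\times S$.

The classical examples come from geometry. Suppose that $\Omega$ tiles $\mathbb R^d$ with the translation set $T$. Suppose also that $\Omega$ is *spectral* with *spectrum* $S$, meaning that the functions $e(s\cdot x)$, $s\in S$, form an orthogonal basis of $L^2(\Omega)$. Then every $g$ with $|g|=|\Omega|^{-1/2}\chi_\Omega$ belongs to $\mathcal W(T\times S)$. Such windows are called *standard*. In 2003, Liu and Wang [15] proposed that there are no other examples. We use the formulation in $\mathbb R^d$, see [4].

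**Conjecture A (Liu–Wang).** Every compactly supported $g\in\mathcal W(T\times S)$ is standard.

Liu and Wang proved this for windows on the line whose support is an interval. Dutkay and Lai [4] proved it for nonnegative windows in all dimensions. Debernardi Pinos and Lev [3] showed that $T$ and $S$ must be periodic if $d=1$. For sets $\Lambda$ without product structure, Lai and Mayeli [12] formulated a companion statement.

**Conjecture B (Fuglede–Gabor).** If $|K|^{-1/2}\chi_K\in\mathcal W(\Lambda)$ for some $\Lambda$, then $K$ tiles by translations and is spectral.

They verified it for several classes of lattices, and further evidence comes from convex bodies [9]. The known counterexamples to Fuglede's conjecture, such as [11], do not decide it, since no Gabor basis comes with them. The earlier result closest to our examples is also in [12]: for a non-separable lattice, $K$ may be a union of several fundamental domains, so that its translates overlap.

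A related problem is to decide which lattices admit a compactly supported window at all. Han and Wang [7] proved that rational lattices of covolume one do, and conjectured that certain irrational lattices in $\mathbb R^2$ do not. Liehr [14] recently confirmed this. For $d=1$, such a window exists exactly when the time components $x_\lambda$ form a discrete set.

We show that none of this rigidity persists for $d\ge2$.

- For lattices $T$ and $S$, Conjecture A holds if and only if they are dual to each other (Theorem 1).
- The support of the window need not tile and need not be spectral (Theorem 2). The same example disproves Conjecture B, with $\Lambda$ a lattice (Corollary 1).
- In high dimensions, $S$ need not be a spectrum of any set (Theorem 3).
- For almost every lattice of covolume one, every ball contains the support of a window (Theorem 4).

Our starting point is an idea from Holighaus' work on nonstationary Gabor frames [8]. There, an operator is written as a sum of weighted translations, and the supports of the weights are followed through its Neumann series. If the translations can only be chained over a bounded distance, the inverse operator preserves compact support. In [8] this is used to describe dual frames. We use it to construct *unitary* operators that preserve compact support and act on $\mathcal W(\Lambda)$.

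Section 2 fixes notation and lists the results that we quote. Section 3 contains the Walnut representation and the unitary operators derived from it. Separable systems are treated in Section 4 and general lattices in Section 5. The proof of Theorem 4 is longer than the others and occupies Section 6. Section 7 records what remains open.

## 2. Preliminaries

Identities between functions and sets hold up to null sets. We write $Q=[0,1)^d$, and $\mathbf e_j$ for the standard unit vectors. Lattices have full rank. The dual of a lattice $\Gamma$ is $\Gamma^*$, and its covolume is $\operatorname{vol}\Gamma$.

The product $\pi(\lambda)\pi(\mu)$ is a unimodular multiple of $\pi(\lambda+\mu)$, and
$$\pi(\lambda)\pi(\mu)=e(\sigma(\lambda,\mu))\,\pi(\mu)\pi(\lambda),\qquad \sigma(\lambda,\mu)=\xi_\lambda\cdot x_\mu-x_\lambda\cdot\xi_\mu .$$
In particular, $\mathcal W(\Lambda)$ is invariant under all time-frequency shifts. The *adjoint* of a lattice $\Lambda\subset\mathbb R^{2d}$ is $\Lambda^\circ=\{\mu:\sigma(\lambda,\mu)\in\mathbb Z\text{ for all }\lambda\in\Lambda\}$.

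We use the following results.

- **(R1)** (Lev, Matolcsi [13]) If a bounded measurable set $K$ is spectral, there is a positive, locally finite measure $\nu$ with $\chi_K*\nu=1-\chi_K$. The same conclusion is obvious if $K$ tiles.
- **(R2)** (Grepstad, Kolountzakis [6]) Two lattices in $\mathbb R^d$ of equal covolume have a bounded, measurable common fundamental domain.
- **(R3)** (Kolountzakis, Matolcsi [11]) Some finite abelian group has a factorization $G=A\oplus C$ such that $\ell^2(C)$ has no orthogonal basis of characters of $G$.
- **(R4)** (Rieffel [16], Bekka [1]) For every lattice $\Lambda\subset\mathbb R^{2d}$ of covolume one, $\mathcal W(\Lambda)$ is nonempty.

## 3. Walnut representations and Walnut-like unitaries

Let $T,S$ be lattices with $\operatorname{vol}T=\operatorname{vol}S^*$, and let $g$ be compactly supported. The system $\mathcal G(g,T\times S)$ is a Bessel sequence exactly when $g$ is bounded. Its frame operator then has the *Walnut representation* [17]
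$$\mathbf Sf=\sum_{\ell\in S^*}\omega_\ell\,\mathbf T_\ell f,\qquad \omega_\ell(x)=\operatorname{vol}(S^*)\sum_{t\in T}g(x-t)\overline{g(x-t-\ell)} .$$
The condition $\omega_0=1$ makes $g$ bounded and of norm one, and a Parseval frame of unit vectors is an orthonormal basis. Hence
$$g\in\mathcal W(T\times S)\iff \omega_0=1\ \text{ and }\ \omega_\ell=0\text{ for all }\ell\neq0. \tag{1}$$

Following [8], we call a sum of weighted translations *Walnut-like*. The operator in the next proof has a Neumann series that never leaves three diagonals. Its Cayley transform is a rotation of the kind familiar from local cosine bases.

**Lemma 1.** *Let a bounded set $\Omega$ tile with a lattice $T$ and have a spectrum $S$. Assume that some $\ell\notin T$ satisfies $\ell\cdot s\in\mathbb Z$ for all $s\in S$. Then $\mathcal W(T\times S)$ contains a real, compactly supported window whose modulus is not constant on its support.*

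*Proof.* The functions $e(s\cdot x)$ are $\ell$-periodic and complete in $L^2(\Omega)$, so $\Omega\cap(\Omega+\ell)=\emptyset$. Since $\ell\notin T$, there is a ball $B$ such that $E=B+T$ is disjoint from $E+\ell$. Put
$$\mathbf J=\mathbf T_\ell\,\chi_E-\chi_E\,\mathbf T_{-\ell}.$$
This operator is skew-adjoint and commutes with $\pi(t,s)$ for all $(t,s)\in T\times S$. The support condition gives $(\mathbf T_\ell\chi_E)^2=0$. Therefore $\mathbf J^2=-\chi_{E\cup(E+\ell)}$ and $\mathbf J^3=-\mathbf J$, and
$$(\mathbf I-\mathbf J/2)^{-1}=\sum_{k\ge0}2^{-k}\mathbf J^k=\mathbf I+\tfrac25\mathbf J+\tfrac15\mathbf J^2 .$$
The operator
$$\mathbf U=(\mathbf I+\mathbf J/2)(\mathbf I-\mathbf J/2)^{-1}=\mathbf I+\tfrac45\mathbf J+\tfrac25\mathbf J^2$$
is unitary and commutes with all $\pi(t,s)$. Thus $|\Omega|^{-1/2}\mathbf U\chi_\Omega\in\mathcal W(T\times S)$.

The function $\mathbf U\chi_\Omega$ is supported in $\Omega+\{0,\pm\ell\}$. It equals $3/5$ on $\Omega\cap E$ and $4/5$ on $(\Omega\cap E)+\ell$. These sets have positive measure because $\Omega$ tiles with $T$. ∎

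For one family of lattices, rotations can be replaced by arbitrary unitary matrices.

**Lemma 2.** *Let $T=\mathbb Z\times N\mathbb Z$ and $S=\frac1N\mathbb Z\times\mathbb Z$, and let $I$ be a set of $N$ consecutive integers. Suppose that $g$ vanishes outside $I^2+Q$ and that*
$$\big(\sqrt N\,g(x_1+i,x_2+j)\big)_{i,j\in I}$$
*is unitary for almost every $x\in Q$. Then $g\in\mathcal W(T\times S)$.*

*Proof.* We check (1) for $\ell=(Na,b)\in S^*$. If $a\ne0$, then $g$ and $\mathbf T_\ell g$ have disjoint supports. Let $a=0$. Since $\omega_\ell$ is $T$-periodic, it suffices to evaluate it at $x+(0,j)$ with $x\in Q$ and $j\in I$. There it equals
$$N\sum_{i\in I}g(x_1+i,x_2+j)\,\overline{g(x_1+i,x_2+j-b)} .$$
This vanishes if $j-b\notin I$, and equals $\delta_{b,0}$ by unitarity otherwise. ∎

## 4. Results in the separable case

We begin with lattices. The covolume condition below is necessary for $\mathcal W(T\times S)$ to be nonempty.

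**Theorem 1.** *Let $T,S\subset\mathbb R^d$ be lattices with $\operatorname{vol}T=\operatorname{vol}S^*$. All compactly supported windows in $\mathcal W(T\times S)$ are standard if and only if $T=S^*$.*

*Proof.* Let $T=S^*$. By (1), for almost every $x$ the finitely supported sequence $(g(x-t))_{t\in T}$ is orthogonal to its nontrivial shifts. If it had two nonzero entries, the shift taking its lexicographically first entry to its last would give a nonzero inner product. So it has exactly one nonzero entry, of modulus $(\operatorname{vol}T)^{-1/2}$. Thus $|g|$ is constant on a fundamental domain of $T$ and zero elsewhere, and $g$ is standard.

Let $T\ne S^*$. Since the covolumes agree, there is $\ell\in S^*\setminus T$. The common fundamental domain provided by (R2) tiles with $T$ and has spectrum $S$. Now apply Lemma 1. ∎

On the line, the covolume condition forces $T=S^*$. In every other dimension, Theorem 1 disproves Conjecture A. One might still expect the support of the window to tile or to be spectral, at least when $|g|$ is constant on it. Consider, however, the sets
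$$P_1=\{-1,1\}\times\{0,3\},\qquad P_2=\{2,4\}\times\{5,6\},$$
$$P_3=\{0,3\}\times\{-1,1\},\qquad P_4=\{5,6\}\times\{2,4\},$$
and put $F=P_1\cup P_2\cup P_3\cup P_4$ and $K=F+Q$.

```
  6    .  .  .  2  .  2  .  .
  5    .  .  .  2  .  2  .  .
  4    .  .  .  .  .  .  4  4
  3    1  .  1  .  .  .  .  .
  2    .  .  .  .  .  .  4  4
  1    .  3  .  .  3  .  .  .
  0    1  o  1  .  .  .  .  .
 -1    .  3  .  .  3  .  .  .

      -1  0  1  2  3  4  5  6
```

*Figure 1. The set $K$. The digit $k$ marks the squares of $P_k+Q$. Every translate of $K$ that overlaps the square marked "o" also overlaps $K$.*

**Theorem 2.** *Let $T=\mathbb Z\times8\mathbb Z$ and $S=\frac18\mathbb Z\times\mathbb Z$.*

1. *The window $g(x)=\frac14\,e(x_1x_2/4)\,\chi_K(x)$ belongs to $\mathcal W(T\times S)$.*
2. *The set $K$ does not tile by translations and is not spectral.*

*The same holds in $\mathbb R^d$, $d>2$, for $K\times[0,1)^{d-2}$, $T\times\mathbb Z^{d-2}$ and $S\times\mathbb Z^{d-2}$.*

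*Proof.* (1) We apply Lemma 2 with $I=\{-1,\dots,6\}$. The first factors of the $P_k$ partition $I$, and so do the second factors. After permuting rows and columns, the matrix in Lemma 2 is therefore a direct sum of four $2\times2$ blocks, with entries of modulus $2^{-1/2}$.

Such a block $(m_{ij})$ is unitary if $m_{11}m_{22}/(m_{12}m_{21})=-1$. If the rectangle $P_k$ has side lengths $v$ and $w$, this quotient is $e(vw/4)$, for every $x\in Q$. Since $vw\in\{2,6\}$, all four blocks are unitary.

(2) We claim that $F\subseteq F-F$. As $F$ is symmetric under exchanging the coordinates, it suffices to consider $P_1$ and $P_2$. For $P_1$ we have
$$(\pm1,0)=\pm\big((6,2)-(5,2)\big),\qquad(1,3)=(2,6)-(1,3),\qquad(-1,3)=(4,5)-(5,2).$$
For $P_2$ we have, with $i\in\{2,4\}$,
$$(i,5)=(i,6)-(0,1),\qquad(i,6)=(i,5)-(0,-1).$$
This proves the claim, and hence also $-F\subseteq F-F$.

Suppose that $K$ tiles or is spectral, and let $\nu$ be the measure from (R1). For $k\in\mathbb Z^2$ put $m(k)=\int|(Q+k)\cap(Q+t)|\,d\nu(t)\ge0$. Integrating $\chi_K*\nu=1-\chi_K$ over $Q+h$ gives
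$$\sum_{f\in F}m(h-f)=1-\chi_F(h),\qquad h\in\mathbb Z^2 .$$
The equations with $h\in F$ show that $m$ vanishes on $F-F$. The left-hand side is then zero for $h=0$. But $0\notin F$, a contradiction.

For $d>2$, part (1) follows by taking tensor products, and the proof of (2) applies to $F\times\{0\}$. ∎

In Theorems 1 and 2, the pair $(T,S)$ admits standard windows as well as the new ones. This suggests weakening Conjecture A to the assertion that a standard window exists whenever a compactly supported one does. That assertion is false too.

**Theorem 3.** *For all sufficiently large $d$ there are sets $T,S\subset\mathbb R^d$ such that $\mathcal W(T\times S)$ contains a compactly supported window, but $S$ is not a spectrum of any set of finite positive measure.*

*Proof.* Write the group in (R3) as $G=\mathbb Z^n/H$, where $H=D\mathbb Z^n$ for an integer matrix $D$. Represent $A$ and $C$ by subsets of $\mathbb Z^n$, so that $A\oplus C\oplus H=\mathbb Z^n$. We treat $d=2n$. Further coordinates can be added as in Theorem 2. With $Q=[0,1)^n$, let
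$$g(x,y)=e(-y\cdot Dx)\chi_Q(x)\chi_Q(y),\qquad T=(D^{-1}A+\mathbb Z^n)\times\mathbb Z^n,\qquad S=\mathbb Z^n\times(C+H).$$

Take $t=(D^{-1}a+k,\,l)\in T$ and $s=(j,c)\in S$. Up to a unimodular constant and the common factor $e(-y\cdot Dx)$, the function $\pi(t,s)g$ equals
$$\Big[e\big((j+D^{\mathsf T}l)\cdot x\big)\chi_Q(x-D^{-1}a-k)\Big]\cdot\Big[e(u\cdot y)\chi_Q(y-l)\Big],\qquad u=a+c+Dk .$$
The second factors, indexed by $(l,u)\in\mathbb Z^{2n}$, form an orthonormal basis of $L^2(\mathbb R^n)$. Fix $(l,u)$. Then $a$ is determined, $j$ and $k$ are free, and $c=u-a-Dk$. So the first factors also run through an orthonormal basis. Hence $g\in\mathcal W(T\times S)$. Bases with this layered form appear in [5].

Suppose that $S$ is a spectrum of $\Omega$. Put $\Gamma=\mathbb Z^n\times H$ and $\Omega_z=\{\gamma\in\Gamma^*:z+\gamma\in\Omega\}$, and let the subscript $2$ denote the last $n$ coordinates. For $c,c'\in C$, the Fourier coefficients of the $\Gamma^*$-periodic function
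$$z\mapsto\sum_{\gamma\in\Omega_z}e\big((c-c')\cdot(z_2+\gamma_2)\big)$$
are, up to normalization, inner products in $L^2(\Omega)$ of exponentials with frequencies in $S$. It follows that $\#\Omega_z$ is almost everywhere equal to a constant $N$, and that the matrix $(e(c\cdot\gamma_2))_{c\in C,\gamma\in\Omega_z}$ has orthogonal rows.

Choose a set $Z$ of positive measure, inside a fundamental domain of $\Gamma^*$, on which $\Omega_z$ is constant. If $N>\#C$, a nonzero vector $(v_\gamma)$ orthogonal to all rows gives a function $\sum_\gamma v_\gamma\chi_{Z+\gamma}$ orthogonal to all exponentials. Hence the matrix is square, and its columns are orthogonal. They are restrictions to $C$ of characters of $G$, contrary to (R3). ∎

**Remark 1.** Lemma 1 also says something about $d=1$. Suppose that $\mathbb Z/n\mathbb Z$ has a spectral subset whose size $M>1$ is coprime to $n$. Lift it to a complete residue system $F'$ modulo $M$. Then $F'+[0,1)$ tiles with $M\mathbb Z$ and has a spectrum in $\frac1n\mathbb Z$, so Lemma 1 applies with $\ell=n$. A proof of Conjecture A on the line would therefore exclude such sets. This is a special case of Fuglede's conjecture for cyclic groups.

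## 5. General lattices

The phase of the window in Theorem 2 is quadratic, so it can be moved into the lattice.

**Corollary 1.** *Conjecture B fails for every $d\ge2$. In the plane, $K$ neither tiles nor is spectral, but $|K|^{-1/2}\chi_K\in\mathcal W(\Lambda)$ for the lattice*
$$\Lambda=\big\{\big((m,\,8n),\ (j/8,\ k-m/4)\big):\ j,k,m,n\in\mathbb Z\big\}.$$

*Proof.* Multiplication by $e(-x_1x_2/4)$ is unitary. It maps the function $\pi(t,s)g$ from Theorem 2 to a unimodular multiple of $\frac14\pi\big(t,\,s-\frac14(t_2,t_1)\big)\chi_K$. These points run through $\Lambda$. For $d>2$, use the last statement of Theorem 2. ∎

By the theorem of Dutkay and Lai, no product set could take the place of $\Lambda$ here.

So far the time components have formed a discrete set. For a typical lattice they are dense, and for $d=1$ this rules out compactly supported windows [14]. We consider the following condition on a lattice $\Lambda$:

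**(G)** If $\lambda\in\Lambda$ and $\mu\in\Lambda^\circ$ satisfy $x_\lambda=x_\mu$, then $\lambda=\mu=0$.

**Theorem 4.** *Let $\Lambda\subset\mathbb R^{2d}$ be a lattice of covolume one that satisfies (G).*

1. *Every ball in $\mathbb R^d$ contains the support of some $g\in\mathcal W(\Lambda)$.*
2. *The compactly supported windows are dense in $\mathcal W(\Lambda)$ in the $L^2$-norm.*

For $d=1$ and covolume one we have $\Lambda^\circ=\Lambda$, so (G) never holds. In all other dimensions it is the typical case.

**Corollary 2.** *For $d\ge2$, the conclusions of Theorem 4 hold for $\Lambda=M\mathbb Z^{2d}$ and almost every $M\in SL_{2d}(\mathbb R)$.*

*Proof.* We have $\mu\in\Lambda^\circ$ exactly when $(-\xi_\mu,x_\mu)\in M^{-\mathsf T}\mathbb Z^{2d}$. So (G) fails only if, for some nonzero pair $(a,b)\in\mathbb Z^{2d}\times\mathbb Z^{2d}$, the first half of $Ma$ equals the second half of $M^{-\mathsf T}b$. These are countably many analytic equations on a connected group, and it suffices to show that none holds identically.

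This is clear if $a=0$ or $b=0$. Otherwise we use that, since $2d\ge3$, the action $(a,b)\mapsto(Ma,M^{-\mathsf T}b)$ is transitive on pairs of nonzero vectors with a given scalar product. We may thus arrange $Ma=(\mathbf e_1,0)$ and $M^{-\mathsf T}b=((a\cdot b)\mathbf e_1,-\mathbf e_1)$. ∎

## 6. Proof and discussion of Theorem 4

We first find windows that are nearly supported in a small ball. We then correct them by an infinite product of Walnut-like unitaries with summable translation lengths. Under (G) there is no periodic set $E$ as in Lemma 1, and projections built from time-frequency shifts take its place.

Several tools are adapted from operator algebras. Lemma 4 is a Rokhlin-type argument in the manner of Connes [2] and Kishimoto [10]. Lemma 6 is a graded form of the classical perturbation lemma for matrix units. The recursion in Proposition 1 follows the pattern of Elliott's approximate intertwining.

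### 6.1. The algebra of the lattice

Let $\mathcal M$ be the von Neumann algebra generated by $\pi(\Lambda)$. By (R4) there is $g\in\mathcal W(\Lambda)$. The basis $\mathcal G(g,\Lambda)$ identifies $\mathcal M$ with a twisted group von Neumann algebra in its regular representation. We recall the standard consequences.

The functional $\tau(A)=\langle Ag,g\rangle$ is a faithful normal trace, independent of $g\in\mathcal W(\Lambda)$. We put $\|A\|_2=\tau(A^*A)^{1/2}=\|Ag\|$. The unitary group of $\mathcal M$ is complete in this norm, and
$$\mathcal W(\Lambda)=\{Ug:\ U\in\mathcal M\text{ unitary}\}. \tag{2}$$
Indeed, the trace property shows that each $Ug$ is a window. Conversely, the unitary that maps one Gabor basis to another commutes with $\mathcal M$, so it is right multiplication by a unitary of $\mathcal M$. In particular, $\mathcal W(\Lambda)$ is closed.

Every $A\in\mathcal M$ has a Walnut-like expansion $A=\sum_\lambda A_\lambda\mathbf M_{\xi_\lambda}\mathbf T_{x_\lambda}$, with $\|A\|_2^2=\sum|A_\lambda|^2$. We say that $A$ has *width at most $r$* if $A_\lambda=0$ whenever $|x_\lambda|>r$. The Fejér means of the expansion are bounded and converge strongly. Hence such an operator enlarges the support of any $L^2$-function by at most $r$.

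Let $\alpha_s(A)=\mathbf M_sA\mathbf M_{-s}$, so that $\alpha_s(\pi(\lambda))=e(s\cdot x_\lambda)\pi(\lambda)$. We measure concentration by
$$[A]_{y,R}=\sup_{|s|\le R}\|\alpha_s(A)-e(s\cdot y)A\|_2,\qquad[f]_R=\sup_{|s|\le R}\|\mathbf M_sf-f\| .$$
The mean of $|e(s\cdot z)-1|^2$ over $|s|\le R$ is bounded below for $|z|\ge1/R$. Therefore
$$\sum_{|x_\lambda-y|\ge1/R}|A_\lambda|^2\le C_d[A]_{y,R}^2,\qquad\int_{|x|\ge1/R}|f|^2\le C_d[f]_R^2 . \tag{3}$$

Fix a free ultrafilter $\omega$ on $\mathbb N$. The tracial ultrapower $\mathcal M^\omega$ consists of the bounded sequences in $\mathcal M$, modulo those with $\lim_\omega\|A_k\|_2=0$. It is a von Neumann algebra with a trace, it contains $\mathcal M$, and $\alpha_s$ acts on it termwise.

Let $\mathcal F_y\subset\mathcal M^\omega$ consist of the classes with $\lim_\omega[A_k]_{y,R}=0$ for every $R$. These spaces are closed in $\|\cdot\|_2$, and they satisfy $\mathcal F_y\mathcal F_{y'}\subseteq\mathcal F_{y+y'}$ and $\mathcal F_y^*=\mathcal F_{-y}$. So $\mathcal F_0$ is a von Neumann subalgebra.

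### 6.2. Auxiliary results

**Lemma 3.** *Let $L\in\mathbb N$ and $y_1,\dots,y_m\in\mathbb R^d$. Let $\psi_1,\dots,\psi_m$ be characters of $\Lambda$ that are trivial on $L\Lambda$. There are $\nu_{j,k}\in\Lambda$ with $x_{\nu_{j,k}}\to y_j$ as $k\to\infty$, such that the unitaries $w_j=(\pi(\nu_{j,k}))_k\in\mathcal F_{y_j}$ commute with each other and satisfy $w_j\pi(\lambda)=\psi_j(\lambda)\pi(\lambda)w_j$ for all $\lambda\in\Lambda$.*

*Proof.* Consider the homomorphism $\nu\mapsto\big(x_\nu,\,e(\sigma(\nu,\cdot))\big)$ from $\Lambda$ to $\mathbb R^d\times\widehat\Lambda$. If $(s,\mu)\in\mathbb R^d\times\Lambda$ annihilates its image, then $\mu-(0,s)\in\Lambda^\circ$. By (G), $\mu=0$ and $s=0$. So the image is dense. The image of $L\Lambda$ is dense too, because multiplication by $L$ maps $\mathbb R^d\times\widehat\Lambda$ onto itself.

For each $k$, choose $\nu_{1,k},\dots,\nu_{m,k}\in L\Lambda$ in turn. We require that $|x_{\nu_{j,k}}-y_j|<1/k$, and that $e(\sigma(\nu_{j,k},\cdot))$ is within $1/k$ of $\psi_j$ on a fixed basis of $\Lambda$ and at the points $\nu_{i,k}$, $i<j$. Since $\psi_j(\nu_{i,k})=1$, all the stated relations hold in $\mathcal M^\omega$. ∎

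**Lemma 4.** *For all $R,\eta>0$ there is $h\in\mathcal W(\Lambda)$ with $[h]_R\le\eta$.*

*Proof.* Fix $g\in\mathcal W(\Lambda)$. By (2), $\mathbf M_sg=u_sg$ with unitaries $u_s\in\mathcal M$. They depend continuously on $s$ in $\|\cdot\|_2$, and $u_{s+y}=\alpha_s(u_y)u_s$.

Let $P>0$. Apply Lemma 3 with trivial characters and $y_j=-\mathbf e_j/P$, $1\le j\le d$. We claim that $\tau(\pi(\lambda)w^n)=0$ for all nonzero $(\lambda,n)\in\Lambda\times\mathbb Z^d$, where $w^n=\prod w_j^{n_j}$. If this trace is nonzero, then $\lambda+\sum n_j\nu_{j,k}=0$ for $\omega$-most $k$, so $\pi(\lambda)w^n$ is a scalar. Then $\pi(\lambda)$ is central in $\mathcal M$, and $\lambda\in\Lambda\cap\Lambda^\circ=\{0\}$. Passing to time components gives $n=0$.

Consequently, there is a trace-preserving embedding $\rho$ of $L^\infty(\mathbb R^d/P\mathbb Z^d;\mathcal M)$ into $\mathcal M^\omega$ that maps the function $y\mapsto e(n\cdot y/P)\pi(\lambda)$ to $\pi(\lambda)w^n$. Checking on these functions, we find
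$$\alpha_s(\rho(\Phi))=\rho\big(\alpha_s(\Phi(\cdot-s))\big).$$

Let $\Phi(y)=u_y$ for $y\in[0,P)^d$, and put $W=\rho(\Phi)$. We have $\alpha_s(\Phi(y-s))u_s=\Phi(y)$ whenever $y$ and $y-s$ both lie in $[0,P)^d$. Hence $\|\alpha_s(W)u_s-W\|_2^2\le4d|s|/P$. Representing $W$ by unitaries $W_k\in\mathcal M$, we obtain
$$\lim_\omega\|\mathbf M_sW_kg-W_kg\|^2=\lim_\omega\|\alpha_s(W_k)u_s-W_k\|_2^2\le4d|s|/P .$$
This limit is uniform for $|s|\le R$. Indeed, $W$ is a $\|\cdot\|_2$-limit of finite combinations of the $\pi(\lambda)w^n$, and for such a combination the dependence on $s$ is equicontinuous in $k$. Thus $\lim_\omega[W_kg]_R^2\le4dR/P$. Take $P$ large and $h=W_kg$ for a suitable $k$. ∎

Fix a basis of $\Lambda$, and let $I_L$ be the set of lattice points with all coordinates in $\{0,\dots,L-1\}$. Let $\mathrm{Mat}_L$ be the algebra of matrices indexed by $I_L$, with matrix units $E_{\lambda\mu}$ and normalized trace. A matrix has *width at most $r$* if its $(\lambda,\mu)$ entry vanishes whenever $|x_{\lambda-\mu}|>r$.

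For $A\in\mathcal M$, define the finite section $\Theta_LA\in\mathrm{Mat}_L$ by $(\Theta_LA)_{\lambda\mu}=\langle A\pi(\mu)g,\pi(\lambda)g\rangle$. This entry has modulus $|A_{\lambda-\mu}|$, and $\Theta_L$ is contractive both in operator norm and in $\|\cdot\|_2$. From now on, homomorphisms preserve adjoints but need not be unital.

**Lemma 5.** *There are unital homomorphisms $\iota_L:\mathrm{Mat}_L\to\mathcal M^\omega$ with $\iota_L(E_{\lambda\mu})\in\mathcal F_{x_{\lambda-\mu}}$, such that $\|\iota_L(\Theta_LA)-A\|_2\to0$ as $L\to\infty$ for every $A\in\mathcal M$.*

*Proof.* Apply Lemma 3 with $y_j=0$ and $\psi_j(\lambda)=e(\lambda^{(j)}/L)$, where $\lambda^{(1)},\dots,\lambda^{(2d)}$ are the coordinates of $\lambda$. Let $p\in\mathcal F_0$ be the joint spectral projection of the $w_j$ for the box $\{e(t):0\le t<1/L\}^{2d}$.

The projections $\pi(\lambda)p\,\pi(\lambda)^*$, $\lambda\in I_L$, belong to rotated copies of this box, which partition the torus. So they are orthogonal and sum to one. Therefore
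$$\iota_L(E_{\lambda\mu})=\pi(\lambda)\,p\,\pi(\mu)^*$$
defines a unital homomorphism. It preserves the trace, and hence the norm $\|\cdot\|_2$.

For $A=\pi(\nu)$ we have $A-\iota_L(\Theta_LA)=A\sum\iota_L(E_{\mu\mu})$, where the sum runs over those $\mu\in I_L$ with $\mu+\nu\notin I_L$. The proportion of such $\mu$ tends to zero. The general case follows by linearity and density. ∎

If the torus $\mathbb T^d$ acts on an algebra by automorphisms $\beta_z$, we say that $b$ has *degree* $j\in\mathbb Z^d$ if $\beta_z(b)=z^jb$ for all $z$.

**Lemma 6.** *For $n\in\mathbb N$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Let $\mathbb T^d$ act on a von Neumann algebra with a faithful normal tracial state. Let $b_{ik}$, $1\le i,k\le n$, be contractions of degrees $j_i-j_k$, such that*
$$\|b_{ik}b_{lm}-\delta_{kl}b_{im}\|_2\le\eta,\qquad\|b_{ik}^*-b_{ki}\|_2\le\eta .$$
*Then there are elements $f_{ik}$ of the same degrees that satisfy these relations exactly, with $\|f_{ik}-b_{ik}\|_2\le\varepsilon$.*

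*Proof.* Write $\approx$ for equality up to an error in $\|\cdot\|_2$ that tends to zero with $\eta$, at a rate depending only on $n$. A self-adjoint contraction $a$ satisfies $\|a-\chi_{[1/2,1]}(a)\|_2\le2\|a^2-a\|_2$. Define successively
$$q_i=1-\sum_{k<i}p_k,\qquad p_i=\chi_{[1/2,1]}\big(q_i(\operatorname{Re}b_{ii})q_i\big).$$
The $p_i$ are mutually orthogonal projections of degree zero, and $p_i\approx b_{ii}$ by induction.

Let $a_i=p_ib_{i1}p_1\approx b_{i1}$, with polar decomposition $a_i=v_i|a_i|$. By uniqueness of this decomposition, $v_i$ has degree $j_i-j_1$. We have $a_i^*a_i\le|a_i|\le v_i^*v_i\le p_1$ and $a_i^*a_i\approx p_1$. Hence $v_i^*v_i\approx p_1$ and $v_i\approx b_{i1}$.

The projection $q=\bigwedge_iv_i^*v_i$ has degree zero. Since $\tau(p_1-q)\le\sum_i\tau(p_1-v_i^*v_i)$, we get $q\approx p_1$. Put $f_{ik}=v_iqv_k^*$. ∎

### 6.3. Unitaries of small width

The central step turns approximate concentration into an exact support condition.

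**Proposition 1.** *For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for all $r>0$. If $U\in\mathcal M$ is unitary and $[U]_{0,1/(\eta r)}\le\eta$, then there is a unitary $W\in\mathcal M$ of width at most $r$ with $\|W-U\|_2\le\varepsilon$.*

*Proof.* **Step 1: cutting the side diagonals.** For $q>0$ and $\theta\in[0,1)^d$, put $\ell(\lambda)=\lfloor qx_\lambda+\theta\rfloor\in\mathbb Z^d$. Let $\mathbb T^d$ act on $\mathrm{Mat}_L$ by conjugation with $\operatorname{diag}(z^{\ell(\lambda)})$.

The degree $j$ part $B^{(j)}$ of a matrix $B$ retains the entries with $\ell(\lambda)-\ell(\mu)=j$. It is an average over the torus, so $\|B^{(j)}\|\le\|B\|$. Every nonzero entry of a matrix of degree $j$ satisfies
$$|qx_{\lambda-\mu}-j|\le\sqrt d. \tag{4}$$

Let $A\in\mathcal M$ be a contraction with $[A]_{y,q/\gamma}\le\gamma$, and suppose that $|qy-j|\le\gamma$. Then, for every $L$,
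$$\int_{[0,1)^d}\big\|\Theta_LA-(\Theta_LA)^{(j)}\big\|_2^2\,d\theta\le C_d\gamma^2+2d\gamma . \tag{5}$$
Indeed, by (3) the entries with $|x_{\lambda-\mu}-y|\ge\gamma/q$ contribute at most $C_d\gamma^2$. Any other entry has $|qx_{\lambda-\mu}-j|\le2\gamma$, and is discarded only for $\theta$ in a set of measure at most $2d\gamma$.

**Step 2: a unitary matrix.** Apply (5) with $A=U$, $y=j=0$, $q=2\sqrt d/r$ and $\gamma=2\sqrt d\,\eta$. Let $\eta$ be small in terms of $\varepsilon$ and $d$. By Lemma 5, we can choose $L_1$ and then $\theta$ such that $B=(\Theta_{L_1}U)^{(0)}$ satisfies $\|\iota_{L_1}(B)-U\|_2<\varepsilon/6$.

The matrix $B$ is block diagonal, so $B=V|B|$ with a unitary $V$ of degree zero. Moreover, $\|V-B\|_2\le\|1-B^*B\|_2<\varepsilon/3$. By (4), $V$ has width at most $r/2$, and
$$\|\iota_{L_1}(V)-U\|_2<\varepsilon/2. \tag{6}$$

**Step 3: refinement.** Call a homomorphism $\varphi:\mathrm{Mat}_L\to\mathcal M$ *$\delta$-adapted* if $[\varphi(E_{\lambda\mu})]_{x_{\lambda-\mu},1/\delta}\le\delta$ for all $\lambda,\mu\in I_L$. For maps on $\mathrm{Mat}_L$, let $\operatorname{dist}$ be the largest $\|\cdot\|_2$-distance between their values on contractions.

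*Claim.* Given $L$ and $r',\varepsilon'>0$, there is $\delta>0$ with the following property. For every $\delta$-adapted $\varphi$ there are $L'$ and a homomorphism $\kappa:\mathrm{Mat}_L\to\mathrm{Mat}_{L'}$ that increases widths by at most $r'$ and satisfies $\operatorname{dist}(\iota_{L'}\kappa,\varphi)<\varepsilon'$.

To prove this, let $\gamma\in(0,1)$ be small. By Dirichlet's approximation theorem, there are an integer $q\ge(\sqrt d+1)/r'$ and points $j_\lambda\in\mathbb Z^d$ with $|qx_\lambda-j_\lambda|\le\gamma/2$ for all $\lambda\in I_L$. Put $\delta=\gamma/q$. For a $\delta$-adapted $\varphi$, let
$$b_{\lambda\mu}=\big(\Theta_{L'}\varphi(E_{\lambda\mu})\big)^{(j_\lambda-j_\mu)} .$$

Choose $L'$ large by Lemma 5, and then choose $\theta$ using the sum of the estimates (5) over $\lambda,\mu$. All the norms $\|\iota_{L'}(b_{\lambda\mu})-\varphi(E_{\lambda\mu})\|_2$ are then bounded by a quantity that depends only on $\gamma$, $L$ and $d$, and tends to zero with $\gamma$. Since $\iota_{L'}$ is isometric, the contractions $b_{\lambda\mu}$ nearly satisfy the relations of matrix units.

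For small $\gamma$, Lemma 6 gives exact matrix units $\kappa(E_{\lambda\mu})$ of degrees $j_\lambda-j_\mu$, with $\operatorname{dist}(\iota_{L'}\kappa,\varphi)<\varepsilon'$. By (4), a nonzero entry $(\lambda',\mu')$ of $\kappa(E_{\lambda\mu})$ satisfies
$$|x_{\lambda'-\mu'}-x_{\lambda-\mu}|\le(\sqrt d+\gamma)/q\le r' .$$
This proves the claim.

**Step 4: recursion.** By Lemma 6 with the trivial action, $\iota_L$ is represented by a sequence of homomorphisms $\mathrm{Mat}_L\to\mathcal M$. For any $\delta>0$, $\omega$-most of these are $\delta$-adapted. Since $\mathrm{Mat}_L$ is finite-dimensional, a strict distance estimate for $\iota_L$ also holds for $\omega$-most of them.

Suppose that $L_n$ has been chosen. Take $\delta_n\le2^{-n}(\#I_{L_n})^{-2}$ so small that the claim applies with $r'=2^{-n-1}r$ and $\varepsilon'=\varepsilon_n:=2^{-n-2}\varepsilon$. From the sequence representing $\iota_{L_n}$, select a $\delta_n$-adapted homomorphism $\varphi_n$ such that
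$$\|1+\varphi_1(V-1)-U\|_2<\varepsilon/2\quad\text{if }n=1,\qquad\operatorname{dist}(\varphi_n\kappa_{n-1},\varphi_{n-1})<\varepsilon_{n-1}\quad\text{if }n>1 .$$
This is possible by (6) and by the previous application of the claim, respectively. The claim, applied to $\varphi_n$, now provides $L_{n+1}$ and $\kappa_n$.

Put $B_1=V-1$, $B_{n+1}=\kappa_n(B_n)$ and $W_n=1+\varphi_n(B_n)$. Each $B_n$ has norm at most $2$ and width at most $r$. Homomorphisms preserve the identities $B^*B=BB^*=-B-B^*$, so every $W_n$ is unitary. Furthermore, $\|W_{n+1}-W_n\|_2\le2\varepsilon_n$. Hence $W_n$ converges to a unitary $W\in\mathcal M$ with $\|W-U\|_2\le\varepsilon$.

Finally, let $\nu\in\Lambda$ with $|x_\nu|>r$. As soon as $\delta_n<|x_\nu|-r$, we can apply (3) to each matrix unit occurring in $B_n$, which gives
$$|(W_n)_\nu|\le2(\#I_{L_n})^2\sqrt{C_d}\,\delta_n\longrightarrow0 .$$
So $W$ has width at most $r$. ∎

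### 6.4. Completion of the proof

*Proof of Theorem 4.* (1) By translation invariance, it suffices to consider the ball of radius $r$ around the origin. Let $\eta_n$ be given by Proposition 1 for $\varepsilon=2^{-n}$. We may assume that $\eta_n$ decreases to zero. Put $R_n=2^n/(\eta_nr)$.

By Lemma 4, there are $g_n\in\mathcal W(\Lambda)$ with $[g_n]_{R_n}\le\eta_n/2$. By (2), $g_n=U_ng_{n+1}$ with unitaries $U_n\in\mathcal M$. Since $\alpha_s(U_n)\mathbf M_sg_{n+1}=\mathbf M_sg_n$, we have
$$\|\alpha_s(U_n)-U_n\|_2=\|(\alpha_s(U_n)-U_n)g_{n+1}\|\le\|\mathbf M_sg_{n+1}-g_{n+1}\|+\|\mathbf M_sg_n-g_n\| .$$
Thus $[U_n]_{0,R_n}\le\eta_n$. Proposition 1 yields unitaries $W_n$ of width at most $2^{-n}r$ with $\|W_n-U_n\|_2\le2^{-n}$.

The windows $h_n=W_1\cdots W_{n-1}g_n\in\mathcal W(\Lambda)$ satisfy
$$\|h_{n+1}-h_n\|=\|(W_n-U_n)g_{n+1}\|\le2^{-n},$$
so they converge to some $h\in\mathcal W(\Lambda)$. The product $W_1\cdots W_{n-1}$ enlarges supports by at most $r$. By (3), the part of $h_n$ outside the ball of radius $r+1/R_n$ has norm at most $\sqrt{C_d}\,\eta_n$. Hence $h$ vanishes for $|x|>r$.

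(2) Every window is of the form $Uh$ with $U\in\mathcal M$ unitary, and $[U]_{0,R}\to0$ as $R\to0$. Given $\varepsilon>0$, Proposition 1 therefore applies to $U$ once $r$ is large. It gives a unitary $W$ of finite width with $\|Wh-Uh\|\le\varepsilon$, and $Wh\in\mathcal W(\Lambda)$ has compact support. ∎

**Remark 2.** The proof of Lemma 3 shows that, under (G), the time components are dense in $\mathbb R^d$. The support of a window from Theorem 4 therefore overlaps infinitely many of its distinct translates. Orthogonality to these translates is due to cancellation alone.

## 7. Conclusion

In dimension two and higher, compact support does not tie an orthonormal Gabor basis to a tiling. The Liu–Wang and Fuglede–Gabor conjectures both fail, already for lattices, and almost every lattice of covolume one admits windows of arbitrarily small support. What the line lacks is a supply of unitary Walnut-like operators that mix different points while moving them only a bounded distance.

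Two questions are not settled here. We do not decide Conjectures A and B for $d=1$ and sets that are not lattices. Remark 1 ties the first of these to Fuglede's conjecture in cyclic groups. Also, condition (G) is sufficient but not necessary for the existence of a compactly supported window, as rational lattices show, and we have not classified the null set of lattices where it fails.
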